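\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,slashed}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\Ord}{\mathscr{O}}
\newcommand{\Nn}{\mathscr{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title[A Classification of Causal Dirac Seas]{A Classification of Causal Dirac Seas
and the Causality Violation of the Fermionic Projector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all translation covariant rules for filling the massive Dirac sea in an external
potential which normalize the sea states and exclude influences over spacelike distances.
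With the spatial normalization there are exactly two, the in-vacuum and the out-vacuum.
With the mass normalization there is none. Hence the spacelike influences of the fermionic projector
cannot be removed by changing its perturbation expansion in higher order.
We then analyze the fermionic projector non-perturbatively. Every non-zero, compactly supported vector or axial
field changes it in every spacelike separated open set, and the change decays
exactly like $r^{-3}e^{-2mr}$. In timelike directions the decay is only polynomial, and
the kernel on an arbitrarily small open set in the past determines the future field.
\end{abstract}

\maketitle

\section{Introduction and Motivation}
Dirac described the vacuum by filling all solutions of negative energy with particles~\cite{dirac}.
If a time-dependent potential $\B$ is present, the equation
\begin{equation}\label{dirac}
(i\slashed{\partial}+\B-m)\,\psi=0
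\end{equation}
has no conserved energy. One then needs a rule which says which solutions $\psi_l$ are occupied.
The outcome of such a rule is recorded in the kernel
\begin{equation}\label{kernelsum}
P(x,y)=-\frac{1}{2\pi}\sum_l \psi_l(x)\,\overline{\psi_l(y)}\:.
\end{equation}
The usual rule is to occupy the solutions which had negative energy before the potential was switched on.
This \emph{in-vacuum} and its mirror image, the \emph{out-vacuum}, each single out a direction of time.
The \emph{fermionic projector} is a rule which does not.

One of the main conclusions of Finster's survey~\cite{survey} is that this rule leads to corrections of the
field equations which violate causality. To first order in $\B$, the future acts on the past.
The survey adds that in higher order the potential may also act over spacelike distances, and
it attributes this to the normalization of the sea states. The corrections are described as
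being visible only on the Compton scale.

These statements concern the terms of one particular formal power series.
They leave open whether the spacelike influence is an artefact of that series,
for which potentials it really occurs, and how far it reaches.
We answer these questions for smooth, compactly supported vector and axial potentials.

Our main result, Theorem~\ref{thmclass}, applies to all translation covariant rules, with no assumption of
continuity in $\B$. Suppose that spacelike influences are excluded. If the states are normalized by the probability
integral, the rule must be the in-vacuum or the out-vacuum. If they are normalized by the
space-time inner product, as in~\cite{survey}, no rule exists at all. Thus
normalization and the absence of spacelike influences together force an arrow of time.

The remaining results concern the fermionic projector itself.
Theorem~\ref{thmspace} shows that every non-zero field acts on every
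spacelike separated region, and it gives the exact decay rate, which is indeed set by the Compton length.
Theorem~\ref{thmpast} shows that the influence on the past is not confined to the Compton scale, and
that it reveals the future field completely.
Theorem~\ref{thmcurrent} shows that the spacelike influence reaches the axial current, which is the
source of the field equations in~\cite{survey}.

\section{Earlier Results and their Limitations}
The fermionic projector in an external potential was first defined by the causal perturbation
expansion~\cite{sea, grotz}. Its non-causal contribution to the field equations was worked out
in~\cite[Chapter~8]{sector} (see also the book~\cite{cfs}). To first order one obtains convolutions with
Lorentz invariant distributions, which contain the analogue of the Uehling potential.
Finster and Tolksdorf~\cite{norm} then separated two incompatible ways of normalizing the sea,
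the \emph{mass normalization} used in~\cite{grotz, survey} and the \emph{spatial normalization}.
They also compared the fermionic projector with the retarded expansion.
Since they leave the choice of normalization open, we treat both. Their causality theorem
states that the light-cone expansion involves only bounded line integrals. It does not control
the smooth part of the kernel, in which the effects studied here take place.

A non-perturbative definition was given by Finster and Reintjes~\cite{infinite}.
Finster, Murro and R\"oken~\cite{hadamard} showed that it applies to external potentials, and they proved
the Hadamard property for small potentials. Later work varies the construction~\cite{drago} and
carries the continuum limit over to curved space-time~\cite{fischer}.
We know of no earlier non-perturbative result on the causality violation, and of no
classification of the rules which avoid it.

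The closest general statement is the theorem of Fewster and Verch~\cite[Theorem~6.13]{fewster}
that natural states do not exist. A natural state has to be unchanged both in the past and in the future
of a perturbation. We allow arbitrary changes inside both light cones. This is a much weaker requirement,
and it does have solutions.

We use several classical ideas. The local isometries in Section~\ref{secclass} are a one-particle
version of the description of strictly localized states by Knight and Licht~\cite{knight, licht}, which rests
on the Reeh--Schlieder theorem~\cite{reeh}. The use of the mass gap in Lemma~\ref{lemloc}\,(ii)
is in the spirit of~\cite{sadowski}. The relations~\eqref{twoproj} hold for any pair of
projections~\cite{avron}. Jung~\cite{jung} and, for time-dependent fields, Ito~\cite{ito}
recovered the electromagnetic field from the high-energy limit of the scattering operator.
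The new step in the classification is to compare two separated potentials with their sum.
Causality makes the response of the sea additive, whereas the normalization is quadratic.

\section{Dirac Seas in an External Potential}
Let $M$ be Minkowski space with signature $(+,-,-,-)$, and let $m>0$. We consider potentials
\[ \B=\slashed{A}_{\rm v}+\gamma^5\slashed{A}_{\rm a}\:,\qquad A_{\rm v},A_{\rm a}\in C^\infty_0(M,\R^4)\:, \]
with field tensors $F=(dA_{\rm v},dA_{\rm a})$ and norm $\|\B\|=\int\sup_{\vec x}|\B(t,\vec x)|\,dt$.
The solutions of~\eqref{dirac} form a Hilbert space $\Hil_\B$ with scalar product
$(\psi|\phi)=\int\psi^\dagger\phi\,d^3x$. On the free solutions $\Hil=\Hil_0$ we let $\sigma$ be the sign
of the Hamiltonian, and we set $\Pi_\pm=(1\pm\sigma)/2$ and $Q_0=\Pi_-$.
Translations act by $(U_au)(x)=u(x-a)$. For $a=(t,\vec 0)$ we write $U_t$.

Let $J^\pm$ denote the causal future and past, and $J=J^+\cup J^-$. Every $\psi\in\Hil_\B$ agrees outside
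$J^+(\supp\B)$ with a free solution $\psi^-$, the incoming wave. Outside $J^-(\supp\B)$ it agrees with
the outgoing wave $\psi^+=S\psi^-$. The scattering operator $S$ is unitary.
An operator $Q$ on $\Hil_\B$ is thus represented on $\Hil$ by two operators $Q^-$ and $Q^+=SQ^-S^*$.
For the potential $\lambda\B$, Duhamel's formula gives
\begin{equation}\label{born}
S=1+\lambda T_1+\Ord(\lambda^2)\quad\text{in norm}\:,\qquad (v|T_1u)=i\int\overline{v}\,\B\,u\,d^4x\:.
\end{equation}

For a test spinor $f$ define $v_f\in\Hil_\B$ by $(v_f|\psi)=\int\overline f\psi\,d^4x$.
The \emph{kernel} of a bounded operator $Q$ on $\Hil_\B$ is the distribution $P$ with
\[ \iint\overline{f(x)}\,P(x,y)\,f'(y)\,d^4x\,d^4y=-\frac1{2\pi}\,(v_f|Qv_{f'})\:. \]
For a projection this is~\eqref{kernelsum}. The kernel of $Q_0$ is called $P^{\rm vac}$.
If $\Omega\subset M$ is open, the closed span of the $v_f$ with $\supp f\subset\Omega$ is the orthogonal
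complement of the solutions which vanish on $\Omega$. For $\B=0$ we denote it by $E(\Omega)$.

The space-time inner product is represented by the \emph{fermionic signature operator}.
We quote from~\cite[Theorem~1.1]{hadamard} and~\cite[Theorem~4.2 and Proposition~4.3]{infinite}
that there are unique bounded self-adjoint operators $\Sigma_\mu$ with the following property.
If $\psi_\mu$ are solutions of mass $\mu>0$ whose Cauchy data are smooth and compactly supported in
$(\vec x,\mu)$, then
\begin{equation}\label{sigdef}
\int_M\overline{\Big(\int\psi_\mu\,d\mu\Big)}\Big(\int\psi_\mu\,d\mu\Big)\,d^4x
=2\pi\int(\psi_\mu|\Sigma_\mu\psi_\mu)\,d\mu\:,
\end{equation}
and the last integrand is continuous. A formula for $\Sigma_m$ in terms of time evolution operators is
given in~\cite[Proposition~4.4]{hadamard}. We need it in the following form, which we derive
for completeness.

\begin{Lemma}\label{lemsig}
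On incoming waves, $\Sigma_m$ is represented by $\Sigma=\frac12(\sigma+S^*\sigma S)$.
\end{Lemma}
\begin{proof}
Multiply $\psi_\mu$ by $\eta_\varepsilon(\mu)=\varepsilon^{-1/2}\eta((\mu-m)/\varepsilon)$, where
$\eta\in C^\infty_0(\R)$ is real and $\int\eta^2=1$. As $\varepsilon\searrow0$, the right side of~\eqref{sigdef} tends to
$2\pi(\psi_m|\Sigma_m\psi_m)$. On the left, a bounded time interval contributes $\Ord(\varepsilon)$.
We may therefore replace $\psi_\mu$ by $\psi^\pm_\mu$ in the region $\pm t>0$.

The spatial Fourier transform of $\psi^+_\mu$ is $\sum_\pm c_\pm(\vec k,\mu)\,e^{\mp i\omega t}$ with
$\omega=(\vec k^2+\mu^2)^{1/2}$. The $c_\pm$ are smooth in $\mu$ and rapidly decreasing in $\vec k$.
By Plancherel's theorem in $t$, the mass integral is bounded in $L^2(dt\,d^3k)$, and it changes in this norm
by $\Ord(\varepsilon)$ if we freeze $c_\pm$ at $\mu=m$. It then equals $c_+\varphi+c_-\overline\varphi$ with
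$\varphi(t)=\int\eta_\varepsilon e^{-i\omega t}d\mu$. Since $|\varphi|^2$ is even,
\[ \int_0^\infty|\varphi|^2dt=\pi\int\eta_\varepsilon^2\,\frac\omega\mu\,d\mu\to\frac{\pi\omega}{m}\:,\qquad
\int_0^\infty\varphi^2\,dt=\iint\frac{\eta_\varepsilon(\mu)\eta_\varepsilon(\mu')}{i(\omega+\omega')}\,d\mu\,d\mu'=\Ord(\varepsilon)\:. \]
Using $c_\pm^\dagger\gamma^0c_\pm=\pm(m/\omega)|c_\pm|^2$ and dominated convergence in $\vec k$, the region $t>0$
contributes $\pi(\psi^+_m|\sigma\psi^+_m)$. In the same way, $t<0$ contributes $\pi(\psi_m^-|\sigma\psi_m^-)$.
\end{proof}

We now fix a class of potentials: the vector potentials, the axial potentials, or all sums of the two.
To include rules which exist only for weak fields, we also fix $\delta\in(0,\infty]$.

\begin{Def}{\bf (Dirac sea)}
A {\bf Dirac sea} assigns to every $\B$ in the class with $\|\B\|<2\delta$ a bounded self-adjoint operator $Q_\B$
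on $\Hil_\B$, which for $\B=0$ is $Q_0$. It is {\bf covariant} under the translation by $a$ if the
translated potential has the operators $U_aQ^\pm_\B U_a^{-1}$. It has the
{\bf spatial normalization} if $Q_\B^2=Q_\B$, and the {\bf mass normalization} if
$Q_\B\Sigma_mQ_\B=-Q_\B$.
\end{Def}
\noindent
These are the two normalizations of~\cite{norm}. The first says that $Q_\B$ defines a pure quasi-free state.
In view of~\eqref{sigdef}, the second is the relation $P_mP_{m'}=\delta(m-m')P_m$.

A \emph{double cone} is a translate of $O=\{|x^0|+|\vec x|<R\}$. Its spacelike complement is the same translate
of $O^\perp=\{|\vec x|>R+|x^0|\}$.

\begin{Def}{\bf (Einstein causality)}
A Dirac sea is {\bf Einstein causal} if, whenever two potentials differ by a potential supported in a double
cone $O$, the corresponding kernels agree on $O^\perp\times O^\perp$.
\end{Def}
\noindent
The in-vacuum is defined by $Q^-_\B=Q_0$ and the out-vacuum by $Q^+_\B=Q_0$. Both are covariant and spatially
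normalized. By finite propagation speed, both are Einstein causal.

The \emph{fermionic projector} is $Q_\B=g(\Sigma_m)$. Here $g(s)=0$ for $s\geq0$, while for $s<0$ one takes
$g(s)=1$ for the spatial normalization and $g(s)=1/|s|$ for the mass normalization (see~\cite{hadamard, norm}).
Setting $D=\frac12(\sigma-S^*\sigma S)$, we have
\begin{equation}\label{twoproj}
\Sigma^2+D^2=1\:,\qquad \Sigma D+D\Sigma=0\:.
\end{equation}
For the mass normalization we assume that $g$ is bounded on the spectrum of $\Sigma$, so that $Q_\B$ is defined.
This holds if $\|\B\|<1$, because $\|D\|\le\|S-1\|\le\|\B\|$. For the spatial normalization the potential is arbitrary.

Write $g(s)=\frac{1-s}2+(1-s^2)\,h(s)$. Then $h(s)=-\frac1{2(1+s)}$ for $s\ge0$, and for $s<0$
\begin{equation}\label{hform}
h(s)=\frac1{2(1-s)}\quad\text{(spatial)}\:,\qquad h(s)=\frac{s-2}{2s(1-s)}\quad\text{(mass)}\:.
\end{equation}
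By~\eqref{twoproj}, the fermionic projector satisfies
\begin{equation}\label{Qform}
Q^--Q_0=\tfrac12D+h(\Sigma)\,D^2=\tfrac12D+D\,h(-\Sigma)\,D\:.
\end{equation}
For comparison, $Q^--Q_0$ equals $0$ for the in-vacuum and $D$ for the out-vacuum.

\section{Localized Solutions and Wave Packets}
Let $O$ be the double cone of radius $R$ at the origin. We write $L$ for the space of free solutions which vanish
on $O^\perp$. These are the solutions whose data at time zero are supported in $\{|\vec x|\le R\}$.
The elements of $E:=L^\perp=E(O^\perp)$ vanish on $O$. We call an operator \emph{supported in $L$} if it vanishes on $E$
and has range in $L$. Its adjoint then has the same property. If $\supp\B\subset O$, then $S=1$ on $E$, so that
$S-1$ is supported in $L$.

The frequency parts of a free solution are
\begin{equation}\label{repr}
(\Pi_\pm u)(x)=\pm2\pi\int P_\pm(x-z)\,\gamma^0\,u(z)\,d^3z\:,\qquad z=(0,\vec z)\:,
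\end{equation}
where $P_\pm(\xi)=(2\pi)^{-4}\int(\slashed q+m)\,\delta(q^2-m^2)\,\Theta(\pm q^0)\,e^{-iq\xi}\,d^4q$.
Away from the light cone these distributions are real analytic, and they are given by the modified Bessel functions
\begin{equation}\label{bessel}
P_\pm(\xi)=\frac{m^2}{8\pi^3\rho}\Big(K_1(m\rho)+iK_2(m\rho)\,\frac{\slashed\xi}\rho\Big)\:,\qquad\rho=\sqrt{-\xi^2}\:.
\end{equation}
For timelike $\xi$ the root is $\rho=\pm i\,\mathrm{sgn}(\xi^0)\sqrt{\xi^2}$. Consequently the maps
\[ \ev^\pm_x:L\to\C^4\:,\qquad u\mapsto(\Pi_\pm u)(x)\:, \]
are bounded and real analytic in $x$, both on $O^\perp$ and on the cones $O^\pm=\{\pm x^0>R+|\vec x|\}$.
If $X$ is supported in $L$ and $s,s'\in\{\pm\}$, then in these regions $\Pi_sX\Pi_{s'}$ has the kernel
\begin{equation}\label{kerX}
-\frac1{2\pi}\:\ev^s_x\,X\,(\ev^{s'}_y)^*\,\gamma^0\:.
\end{equation}

\begin{Lemma}\label{lemloc}
\begin{itemize}
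\item[(i)] If $\Omega\neq\emptyset$ is open, then $E(\Omega)+\sigma E(\Omega)=E(\Omega)+Q_0E(\Omega)$ is dense in $\Hil$.
\item[(ii)] If $(u|U_tv)$ vanishes for $t$ in a half-line, then it vanishes for all $t$.
\item[(iii)] $L\cap U_tL=\{0\}$ for $t>2R$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) If $u$ is orthogonal to this space, then $\Pi_+u$ and $\Pi_-u$ vanish on $\Omega$. Each is the boundary value of a function
holomorphic in a tube, so each vanishes identically by the edge-of-the-wedge theorem.

(ii) We have $(u|U_tv)=\int e^{it\omega}d\mu(\omega)$ with a finite complex measure $\mu$ which vanishes on $(-m,m)$.
Let $t_0$ be the end point of the half-line. The function $\int e^{it_0\omega}(\omega-z)^{-1}d\mu(\omega)$ is holomorphic
in the union of the two half-planes and $(-m,m)$, which is connected. In one half-plane it is a multiple of the Laplace transform of
$(u|U_{t_0+t}v)$ over the given half-line, and so it is zero. Hence it vanishes identically, and $\mu=0$ by Stieltjes inversion.

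(iii) At time $t$, a solution $u\in L$ is real analytic on $\{|\vec x|<t-R\}$. If also $u\in U_tL$, it is supported at this time in
the strictly smaller ball $\{|\vec x|\le R\}$. Thus $u=0$.
\end{proof}

Next we consider large distances. Let $\nu$ be a unit vector and $\zeta=\sqrt{-\nu^2}$, with the root chosen as
in~\eqref{bessel}. For $\xi=r\nu-z$ we have $\rho=\zeta r+\nu z/\zeta+\Ord(1/r)$. The asymptotics
$K_j(w)=\sqrt{\pi/2w}\,e^{-w}(1+\Ord(1/w))$ give, uniformly for bounded $z$,
\begin{equation}\label{asyP}
P_\pm(r\nu-z)=c\,r^{-3/2}e^{-m\zeta r}\Big((\slashed q+m)\,e^{iqz}+\Ord(1/r)\Big)\:,\qquad q=\frac{im\nu}\zeta\:.
\end{equation}
In these asymptotic formulas, $c$ stands for various non-zero constants. It follows that
\begin{equation}\label{asyev}
\ev^\pm_{r\nu}=c\,r^{-3/2}e^{-m\zeta r}\big(G(q)+\Ord(1/r)\big)\:,\qquad G(q)\,u:=(\slashed q+m)\gamma^0\,\hat u(\vec q)\:,
\end{equation}
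where $\hat u(\vec q)=\int e^{-i\vec q\vec z}\,u(0,\vec z)\,d^3z$ is entire for $u\in L$.
For spacelike $\nu$ we have $\zeta=1$ and $q=im\nu$. For past-directed timelike $\nu$ we have $\zeta=\mp i$ and $q=\mp m\nu$.

In each case $q$ ranges over a connected, totally real submanifold of maximal dimension in the complex mass shell
$\{q\in\C^4: q^2=m^2\}$. The latter is a connected complex manifold. Hence a holomorphic function on it which vanishes for
$\nu$ in a non-empty open set vanishes identically. For real $q$ on the mass shell, $(\slashed q+m)\gamma^0$ equals $2q^0$ times the
Fourier multiplier of $\Pi_{\mathrm{sgn}\,q^0}$. Using both signs of $q^0$, we conclude that for $u \in L$
\begin{equation}\label{separate}
G(q)\,u=0\ \text{ for all $\nu$ in a non-empty open set}\quad\Longrightarrow\quad u=0\:.
\end{equation}

Finally we need the high-energy limit of $S$. For a future-directed light ray $\ell$ and a chirality $\kappa=\pm1$ set
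\[ \Phi_\kappa(\ell)=\int_\ell(A_{\rm v}-\kappa A_{\rm a})_j\,dx^j\:. \]
Fix a null vector $n=(1,\vec n)$ and put $\mathsf n=\gamma^0\vec\gamma\cdot\vec n$. Choose a unit spinor $\chi$ with
$\mathsf n\chi=\chi$ and $\gamma^5\chi=\kappa\chi$. For $f\in C^\infty_0(\R^3)$, let $u_\tau[f]\in\Hil$ have the data
$e^{i\tau\vec n\vec x}f(\vec x)\chi$ at time zero. We write $\Phi(\vec x)$ for the value of $\Phi_\kappa$ on the ray
$(0,\vec x)+\R n$. The next lemma is a variant of the results in~\cite{ito, jung}.

\begin{Lemma}\label{lemwkb}
As $\tau\to-\infty$, the following limits hold in $\Hil$:
\[ Su_\tau[f]-u_\tau[e^{i\Phi}f]\to0\:,\qquad Du_\tau[f]\to0\:,\qquad(\Sigma+1)\,u_\tau[f]\to0\:. \]
The phases $e^{i\Phi_\kappa(\ell)}$ determine $F$. In particular, $S\neq1$ if $F\neq0$.
\end{Lemma}
\begin{proof}
Let $A=A_{\rm v}-\kappa A_{\rm a}$. Let $b$ be the solution of $n^j\partial_jb=iA_jn^j\,b$ which equals $f(\vec x-t\vec n)$
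for $t\ll0$. With $\mathscr D=\gamma^0(i\slashed\partial+\B-m)$ and $\theta=\tau(\vec n\vec x-t)$, every spinor field $w$ satisfies
\[ \mathscr D(e^{i\theta}w)=e^{i\theta}\big(\tau(1-\mathsf n)w+\mathscr Dw\big)\:. \]
Compressed to the eigenspace $\mathsf n=1$, the matrix $\gamma^0\gamma^j$ becomes $n^j$ and $\gamma^0$ becomes zero.
Moreover, $\gamma^0\B\chi=\gamma^0\slashed A\chi$. The transport equation therefore says that $\mathscr D(b\chi)$ lies in the
eigenspace $\mathsf n=-1$. For $w=b\chi-\mathscr D(b\chi)/2\tau$ we obtain $\mathscr D(e^{i\theta}w)=\Ord(1/\tau)$ in $L^2$ on
bounded time intervals. Since the time evolution is unitary, $e^{i\theta}b\chi$ is within $\Ord(1/\tau)$ of an exact solution on such
intervals. Applying this with and without potential gives the first limit.
Dominated convergence in momentum space shows that $(\sigma+1)u_\tau[f]\to0$ for every $f$. This gives the other two limits.

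For the second claim, by linearity of $\Phi_\kappa$ we may assume that all phases equal one. Then $\Phi_\kappa=0$, because it is
continuous on the connected set of rays and vanishes on rays which miss $\supp\B$. Taking the Fourier transform,
$\hat A_j(q)\,n^j=0$ whenever $n$ is null and $qn=0$. If $q$ is spacelike, such $n$ span $q^\perp$. Hence $\hat A(q)$ is
a multiple of $q$, and the Fourier transform of $dA$ vanishes at $q$. Being entire, it vanishes identically.
This holds for both values of $\kappa$.
\end{proof}

\section{The Classification of Einstein Causal Dirac Seas}\label{secclass}
\begin{Thm}\label{thmclass}
\begin{itemize}
\item[(a)] Consider an Einstein causal Dirac sea with the spatial normalization which is covariant under time translations.
Then either it is the in-vacuum for all $\|\B\|<\delta$, or it is the out-vacuum for all $\|\B\|<\delta$.
\item[(b)] No Dirac sea with the mass normalization is both Einstein causal and covariant under space-time translations.
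\end{itemize}
\end{Thm}

We first draw a consequence from causality alone. Let $\B_1$ and $\B_2$ have norm less than $\delta$ and be supported in
$O_1=O$ and $O_2=O+a$. Denote the corresponding subspaces by $L_j$ and $E_j$. For $\alpha,\beta\in\{0,1\}$ we identify
$\Hil_{\alpha\B_1+\beta\B_2}$ with $\Hil$ in one of the following two situations:
\begin{itemize}
\item[(T)] $a=(t,\vec0)$ with $t>2R$, and we identify by the Cauchy data at time $t/2$.
\item[(S)] $|\vec a|>2R+|a^0|$, and we identify all four spaces by incoming waves, or all four by outgoing waves.
\end{itemize}
The sea then gives four operators $Q_{\alpha\beta}$ on $\Hil$. We set $d_1=Q_{10}-Q_0$ and $d_2=Q_{01}-Q_0$.

\begin{Lemma}{\bf (additivity)}\label{lemadd}
For an Einstein causal Dirac sea, $d_jE_j\subset L_j$. Moreover, for all $\phi,\psi\in E_1\cap E_2$,
\begin{equation}\label{add}
Q_{\alpha\beta}\,\phi=Q_0\phi+\alpha\,d_1\phi+\beta\,d_2\phi\qquad\text{and}\qquad(\phi|Q_{\alpha\beta}\psi)=(\phi|Q_0\psi)\:.
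\end{equation}
\end{Lemma}
\begin{proof}
Let $u_{\alpha\beta}$ be the four solutions identified with $u\in\Hil$. By finite propagation speed, $u_{1\beta}=u_{0\beta}$ on
$O_1^\perp$. These solutions vanish on $O_1^\perp$ if and only if $u\in L_1$. In case~(T) this holds because $u_{0\beta}=u$ on
$O_1^\perp$. In case~(S) it holds because $\supp\B_2\subset O_1^\perp$, so that $\B_2$ drops out of the Dirac equation for wave
functions which vanish there. Hence the vectors $v_f$ with $\supp f\subset O_1^\perp$ are the same for $\alpha=0$ and
$\alpha=1$, and their closed span is $E_1$. Einstein causality thus states that
\[ (Q_{1\beta}-Q_{0\beta})\,E_1\subset L_1\:,\qquad\text{and likewise}\qquad(Q_{\alpha1}-Q_{\alpha0})\,E_2\subset L_2\:. \]
It follows that $Q_{11}-Q_{10}-Q_{01}+Q_{00}$ maps $E_1\cap E_2$ into $L_1\cap L_2$. This intersection is trivial, in case~(T) by
Lemma~\ref{lemloc}\,(iii) and in case~(S) because $L_1\perp L_2$. This proves the first identity, and the second follows
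from $d_j\psi\in L_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmclass}\,(a)]
We begin by attaching two isometries to each potential $\B$ with $\|\B\|<\delta$. Choose $O\supset\supp\B$.
By Einstein causality, the projections $Q^\pm$ and $Q_0$ have the same compression to $E$. For any projection $Q$ and
$\phi,\psi\in E$, the number
\[ \|\phi+Q\psi\|^2=\|\phi\|^2+2\,\mathrm{Re}\,(\phi|Q\psi)+(\psi|Q\psi) \]
depends only on this compression. By Lemma~\ref{lemloc}\,(i), the formula
\[ V^\pm(\phi+Q_0\psi)=\phi+Q^\pm\psi\qquad(\phi,\psi\in E) \]
therefore defines isometries on $\Hil$. They do not change if $O$ is enlarged, so they depend only on $\B$. In particular, they are
covariant under time translations. The operators $W^\pm_\B=V^\pm-1$ are supported in $L$. Since $S=1$ on $E$ and $Q^+S=SQ^-$, we have
\begin{equation}\label{VW}
SV^-=V^+\:,\qquad(Q^\pm-Q_0)\,\psi=W^\pm_\B Q_0\psi\quad\text{for }\psi\in E\:.
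\end{equation}

Let $\Nn^\pm$ be the closed span of the ranges of all the $W^\pm_\B$. Both spaces are invariant under time translations.
We claim that
\begin{equation}\label{orth}
\Nn^+\perp\Nn^-\:.
\end{equation}
Take two potentials $\B$ and $\B'$ supported in a common $O$. We apply case~(T) with $\B_1=\B$ and with $\B_2$ the translate
of $\B'$ by $t>2R$. The data at time $t/2$ are outgoing for $\B_1$ and incoming for $\B_2$. Thus $d_j=W_jQ_0$ on $E_j$, where
\[ W_1=W^+_\B\:,\qquad W_2=U_t\,W^-_{\B'}\,U_t^{-1}\:. \]
For $\phi,\psi\in E_1\cap E_2$, the normalization and~\eqref{add} show that
$(Q_{\alpha\beta}\phi|Q_{\alpha\beta}\psi)=(\phi|Q_0\psi)$ for all $\alpha$ and $\beta$. We insert the first identity of~\eqref{add} and
add these four equations with signs $(-1)^{\alpha+\beta}$. This leaves
\[ \big(Q_0\phi\,\big|\,(W_1^*W_2+W_2^*W_1)\,Q_0\psi\big)=0\:. \]
Both $W_j$ vanish on $E_1\cap E_2\supset E(O_1^\perp\cap O_2^\perp)$. By Lemma~\ref{lemloc}\,(i) we conclude that
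$W_1^*W_2=-W_2^*W_1$. The left side has range in $L_1$ and the right side has range in $L_2$, so both are zero.
Thus $(W^+_\B u\,|\,U_tW^-_{\B'}v)=0$ for all $u,v\in\Hil$ and all $t>2R$. By Lemma~\ref{lemloc}\,(ii) this also holds for $t=0$,
which proves~\eqref{orth}.

Now let $u\in\Nn^+$. By~\eqref{orth} we have $(V^-)^*u=u$ for every $\B$. Since $V^-$ is an isometry, this implies $V^-u=u$.
Then~\eqref{VW} gives $Su=V^+u=u+W^+_\B u\in\Nn^+$. Hence $\Nn^+$ is invariant under all the scattering operators.
Using~\eqref{born} and varying the potential, we obtain
\begin{equation}\label{curr}
\overline{v}\,\Gamma\gamma^j\,u=0\quad\text{on $M$}\qquad\text{for all }u\in\Nn^+,\ v\in(\Nn^+)^\perp,\ j=0,\dots,3\:.
\end{equation}
Here $\Gamma=\gamma^5$ for the class of axial potentials and $\Gamma=1$ otherwise.

We deduce that $\Nn^+$ is $\{0\}$ or $\Hil$. As $\Nn^+$ reduces the Hamiltonian, the solutions of bounded energy are dense in
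$\Nn^+$ and in its orthogonal complement. They are real analytic. Let $N_x$ and $N'_x$ be the subspaces of $\C^4$ formed by their
respective values at $x$. A solution of bounded energy can take any value at $x$, so $N_x+N'_x=\C^4$.
By~\eqref{curr}, the four invertible matrices $\gamma^0\Gamma\gamma^j$ map $N_x$ into the Euclidean orthogonal complement of $N'_x$.
This complement has dimension at most $\dim N_x$, so the four maps are onto. Therefore $N_x$ is invariant under
\[ (\gamma^0\Gamma\gamma^0)^{-1}\,\gamma^0\Gamma\gamma^k=\gamma^0\gamma^k\:,\qquad k=1,2,3\:. \]
The product of these three matrices is a multiple of $\gamma^5$, and they act irreducibly on each eigenspace of $\gamma^5$.
So $N_x$ is $\{0\}$, one of these eigenspaces, or $\C^4$. Suppose that $\Nn^+$ contains a solution $u\neq0$ of bounded energy.
Since $m>0$, neither chiral component of $u$ vanishes identically. By analyticity, both are non-zero on a dense set of points $x$.
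There $N_x=\C^4$ and hence $N'_x=\{0\}$. This shows that $\Nn^+=\Hil$.

In view of~\eqref{orth}, one of the spaces $\Nn^\pm$ is thus trivial. For this sign, \eqref{VW} gives $Q^\pm\psi=Q_0\psi$ for
all $\psi\in E$, and then also $Q^\pm Q_0\psi=(Q^\pm)^2\psi=Q_0\psi$. By density, $Q^\pm=Q_0$ for every $\B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmclass}\,(b)]
Assume that such a sea exists. By Lemma~\ref{lemsig}, for vectors $\phi,\psi$ which are fixed by $S$ the mass normalization reads
\begin{equation}\label{massnorm}
\frac12\sum_\pm(Q^\pm\phi\,|\,\sigma\,Q^\pm\psi)=-(\phi|Q^-\psi)\:.
\end{equation}
Choose $\B$ with $\|\B\|<\delta$, $F\neq0$ and $\supp\B\subset O$, and set $d^\pm=Q^\pm_\B-Q_0$.
Let $\nu$ be a spacelike unit vector. We apply case~(S) to $\B$ and its translate by $a=r\nu$ with large $r$.
By covariance, $d_1^\pm=d^\pm$ and $d^\pm_2=U_ad^\pm U_{-a}$. The vectors of $E_1\cap E_2$ vanish on $O_1\cup O_2$, so they are fixed
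by all four scattering operators. We insert~\eqref{add} into the four equations~\eqref{massnorm} and add them with signs $(-1)^{\alpha+\beta}$. This gives
\[ \sum_\pm\Big((d_1^\pm\phi\,|\,\sigma\,d_2^\pm\psi)+(d_2^\pm\phi\,|\,\sigma\,d_1^\pm\psi)\Big)=0\qquad\text{for }\phi,\psi\in E_1\cap E_2\:. \]
Fix $\phi\in E$ with compactly supported Cauchy data. For large $r$ we have $U_a\phi,U_{-a}\phi\in E$, so that we may take
$\psi=U_a\phi$. With $w^\pm=d^\pm\phi\in L$ we get
\begin{equation}\label{cross}
\sum_\pm(w^\pm\,|\,\sigma U_a\,w^\pm)+\sum_\pm\big(d^\pm U_{-a}\phi\,\big|\,\sigma U_{-a}\,d^\pm U_a\phi\big)=0\:.
\end{equation}

By~\eqref{repr} and~\eqref{asyP}, the compression of $r^{3/2}e^{mr}\sigma U_{r\nu}$ to $L$ converges in norm to a non-zero multiple of
$\Lambda(-im\nu)$. Here $\Lambda(q)$ is the operator on $L$ with integral kernel
$(\slashed q+m)\gamma^0\,e^{i\vec q(\vec z-\vec z\,')}$, which has finite rank.
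The vectors $d^\pm U_a\phi$ and $d^\pm U_{-a}\phi$ lie in $L$ and tend weakly to zero as $r\to\infty$.
If we multiply~\eqref{cross} by $r^{3/2}e^{mr}$, the second sum therefore disappears in the limit. We are left with
\[ \sum_\pm(w^\pm\,|\,\Lambda(q)\,w^\pm)=0\qquad\text{for all }q=-im\nu\:. \]
The left side is holomorphic in $q$, so it vanishes on the whole complex mass shell. For real $q$ with $s=\mathrm{sgn}\,q^0$ it equals
$2q^0\sum_\pm|\widehat{\Pi_sw^\pm}(\vec q)|^2$. Hence $w^+=w^-=0$.

Since the vectors $\phi$ are dense in $E$, we have $Q^\pm=Q_0$ on $E$. Thus $SQ_0\phi=SQ^-\phi=Q^+\phi=Q_0\phi$ for all $\phi\in E$.
By Lemma~\ref{lemloc}\,(i) it follows that $S=1$, in contradiction to Lemma~\ref{lemwkb}.
\end{proof}

The hypotheses in part~(a) cannot be dropped. The mean of the in- and out-vacua is covariant and Einstein causal, but not normalized.
Prescribing $Q_0$ on the Cauchy data at time zero is normalized and Einstein causal, but not covariant.
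For $m=0$ one can combine the in-vacuum for one chirality with the out-vacuum for the other.

The theorem also applies to a sum of seas with distinct masses $m_1,\dots,m_g$, as used in~\cite{survey}.
Each summand is obtained from the total kernel by applying a polynomial in $i\slashed\partial+\B$. So each is Einstein
causal if the sum is.

According to~\eqref{Qform}, the first order of the fermionic projector lies halfway between the in- and out-vacua.
These two differ to first order by $\frac12[T_1,\sigma]$, which by Lemma~\ref{lemloc}\,(i) is non-zero unless $T_1=0$.
We conclude that \emph{every normalized, translation covariant Dirac sea which agrees with the fermionic projector to first order
has spacelike influences}, however the higher orders are chosen.

\section{Violation of Causality at Spacelike Separation}
From now on $P$ is the kernel of the fermionic projector, in either normalization. We set $\Delta P=P-P^{\rm vac}$.
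If both arguments lie outside $J^+(\supp\B)$, this is the kernel of $Q^--Q_0$.

\begin{Thm}\label{thmspace}
Assume that $F\neq0$.
\begin{itemize}
\item[(i)] Let $\Omega_1,\Omega_2\subset M\setminus J(\supp\B)$ be non-empty and open. Then $\Delta P$ does not vanish on
$\Omega_1\times\Omega_2$. Its restriction to this set even determines $\cos\Phi_\kappa(\ell)$ for every light ray $\ell$ and both $\kappa$.
\item[(ii)] Let $\supp\B\subset O$. Then $\Delta P$ is real analytic on $O^\perp\times O^\perp$. For spacelike unit vectors $\nu,\nu'$
and $r\to\infty$,
\[ \Delta P(r\nu,r\nu')=\frac{e^{-2mr}}{r^3}\,\big(\mathscr A(\nu,\nu')+\Ord(1/r)\big)\:, \]
where $\mathscr A$ is real analytic and non-zero on a dense open set.
\end{itemize}
\end{Thm}
\begin{proof}
The vectors $\phi\in E(\Omega_j)$ vanish on $\supp\B$. Hence $S\phi=\phi$ and
\begin{equation}\label{Dphi}
D\phi=\tfrac12\,(1-S^*)\,\sigma\phi\:.
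\end{equation}
For $\phi\in E(\Omega_1)$ and $\psi\in E(\Omega_2)$ we get $(\phi|D\psi)=0$, and~\eqref{Qform} becomes
\begin{equation}\label{Xdef}
\big(\phi\,\big|\,(Q^--Q_0)\psi\big)=(\sigma\phi\,|\,X\sigma\psi)\qquad\text{with}\qquad X=\tfrac14\,(1-S)\,h(-\Sigma)\,(1-S^*)\:.
\end{equation}
The self-adjoint operator $X$ vanishes on both spaces $E(\Omega_j)$. By Lemma~\ref{lemloc}\,(i), it is therefore determined by the
restriction of $\Delta P$ to $\Omega_1\times\Omega_2$, and it is zero if this restriction is zero.
The function $h$ is bounded on the spectrum of $-\Sigma$ (which by~\eqref{twoproj} is symmetric apart from the points $\pm1$), and it is
continuous at $1$ with $h(1)=-\frac14$. So Lemma~\ref{lemwkb} yields
\[ \lim_{\tau\to-\infty}\big(u_\tau[f]\,\big|\,Xu_\tau[f]\big)=-\frac18\int(1-\cos\Phi)\,|f|^2\,d^3x\:. \]
Thus $X$ determines all the numbers $\cos\Phi_\kappa(\ell)$. Since $F\neq0$, they are not all equal to one, and so $X\neq0$. This proves~(i).

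In~(ii) the operator $X$ is supported in $L$. On $O^\perp$ we have $\ev^-_x=-\ev^+_x$, so~\eqref{Xdef} and~\eqref{kerX} give
\begin{equation}\label{DPspace}
\Delta P(x,y)=-\frac2\pi\:\ev^+_x\,X\,(\ev^+_y)^*\,\gamma^0\:.
\end{equation}
This is real analytic. By~\eqref{asyev}, the asymptotic formula holds with
$\mathscr A=c\,G(im\nu)\,X\,G(im\nu')^*\gamma^0$. If $\mathscr A$ vanished on an open set, applying~\eqref{separate} in each
variable would give $X=0$.
\end{proof}

For an electromagnetic potential the assumption $F\neq0$ is also necessary, because a compactly supported pure gauge has $S=1$.
For the spatial normalization we have $|h|\le\frac12$ and thus $\|X\|\le\frac12$. In this case~\eqref{DPspace} bounds the spacelike
influence independently of the strength of the field.

\section{The Influence of the Future on the Past}
We turn to the cone $O^-=\{x^0<-R-|\vec x|\}$, in which the potential has not yet been switched on.
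A projection $Q$ on $\Hil$ describes a state in which the expected number of particles and anti-particles is $\Tr(Q-Q_0)^2$.
Starting from the in-vacuum, the field creates
\[ N_{\rm QED}=\Tr(SQ_0S^*-Q_0)^2=\Tr D^2 \]
of them. With the spatial normalization, the fermionic projector contains $N_{\rm past}=\Tr(Q^--Q_0)^2$ of them at all early times.

\begin{Thm}\label{thmpast}
Consider potentials supported in $O$.
\begin{itemize}
\item[(i)] For every non-empty open set $\Omega\subset O^-$, the restriction of $P$ to $\Omega\times\Omega$ determines $F$ on all of
Minkowski space.
\item[(ii)] If $F\neq0$, then for a dense open set of pairs $\nu,\nu'$ of past-directed timelike unit vectors,
\[ 0<\limsup_{r,r'\to\infty}\,(rr')^{3/2}\,|\Delta P(r\nu,r'\nu')|<\infty\:. \]
\item[(iii)] Assume that $F\neq0$ and that $\Sigma$ is injective, as is the case for $\|\B\|<1$. With the spatial normalization,
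\[ 0<\tfrac14\,N_{\rm QED}\le N_{\rm past}\le\tfrac12\,N_{\rm QED}\:. \]
\end{itemize}
\end{Thm}
\begin{proof}
The operator $T=S-1$ is supported in $L$, and $D=-\frac12(T^*\sigma+\sigma T+T^*\sigma T)$. We insert this into the last expression
in~\eqref{Qform} and expand the outermost factors $1$ and $\sigma$ in terms of $\Pi_\pm$. This gives
\begin{equation}\label{decomp}
Q^--Q_0=\sum_{s,s'=\pm}\Pi_s\,X_{ss'}\,\Pi_{s'}
\end{equation}
with bounded operators $X_{ss'}$ supported in $L$. By~\eqref{kerX}, $\Delta P$ is real analytic on $O^-\times O^-$.

(i) By analyticity, the given data determine $\Delta P$ on $O^-\times O^-$. Next, $E(O^-)=\Hil$. Indeed, if $u$ vanishes on $O^-$,
then $(u|U_tv_f)=0$ for every test spinor $f$ and all $t\ll0$, so that $u=0$ by Lemma~\ref{lemloc}\,(ii).
Thus the data determine $Q^-$. By~\eqref{Qform} and~\eqref{Dphi}, we have for $\phi\in E$
\[ (Q^--Q_0)\,\phi=\tfrac12\,Z\sigma\phi\qquad\text{with}\qquad Z=\big(\tfrac12+h(\Sigma)D\big)(1-S^*)\:. \]
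Since $Z$ vanishes on $E$, it is determined as well, again by Lemma~\ref{lemloc}\,(i). Lemma~\ref{lemwkb} shows that
\[ \lim_{\tau\to-\infty}\big(u_\tau[f]\,\big|\,Zu_\tau[f]\big)=\frac12\int(1-e^{-i\Phi})\,|f|^2\,d^3x\:. \]
So the data determine all the phases $e^{i\Phi_\kappa(\ell)}$, and these determine $F$.

(ii) By~\eqref{decomp} and~\eqref{asyev},
\[ (rr')^{3/2}\,\Delta P(r\nu,r'\nu')=\sum_{s,s'}c_{ss'}\,e^{im(sr-s'r')}\,G(-sm\nu)\,X_{ss'}\,G(-s'm\nu')^*\gamma^0+o(1) \]
with constants $c_{ss'}\neq0$. This gives the upper bound. By Theorem~\ref{thmspace} we have $Q^-\neq Q_0$, so some $X_{ss'}$ is non-zero.
By~\eqref{separate}, the corresponding coefficient is non-zero on a dense open set. There the sum is a non-zero trigonometric
polynomial in $(r,r')$, which gives the lower bound.

(iii) Let $\epsilon=\mathrm{sgn}\,\Sigma$, so that $\epsilon^2=1$ and $Q^--Q_0=\frac12(\sigma-\epsilon)$.
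We have $\sigma=\Sigma+D$, and $D$ anti-commutes with $\epsilon$. Therefore
\[ (Q^--Q_0)^2=\frac{1-|\Sigma|}2=\frac{D^2}{2\,(1+|\Sigma|)}\:. \]
Now take the trace and use that $0\le|\Sigma|\le1$. Finally, $D\neq0$ because $Q^-\neq Q_0$.
\end{proof}

Thus at least a quarter of the pairs which the field would create in standard quantum electrodynamics are present
arbitrarily long before it is switched on. Their number can be very small, but they are not confined to the Compton scale.

\section{The Axial Current}
The source of the field equations in~\cite{survey} is the axial Dirac current. A particle contributes
$-\Psi(x)\overline{\Psi(y)}/2\pi$ to the kernel and $\overline\Psi\gamma^5\gamma^j\Psi$ to the current. Accordingly, at a point $x$ which
is spacelike separated from the potential, seas with masses $m_1,\dots,m_g>0$ induce the current
\[ J^j_{\rm a}(x)=-2\pi\sum_{l=1}^g\Tr\big(\gamma^5\gamma^j\,\Delta P_{m_l}(x,x)\big)\:. \]
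We show that neither the trace nor the sum over the generations cancels the effect.

\begin{Thm}\label{thmcurrent}
Let $\Omega$ be a non-empty open set which is spacelike separated from $x$. For any masses and either normalization, there is an
axial potential $\B$ supported in $\Omega$ such that $\lambda\B$ induces the current
\[ J_{\rm a}(x)=\lambda^2J^{(2)}+\Ord(\lambda^3)\qquad\text{with}\qquad J^{(2)}\neq0\:. \]
\end{Thm}
\begin{proof}
After shrinking $\Omega$ and translating, we may assume that $\Omega=O$ and $x\in O^\perp$. Consider one mass, and set
$p=P_++P_-$ and $k=P_+-P_-$. By~\eqref{born} and~\eqref{Xdef},
\[ X=-\tfrac14\,\lambda^2\,T_1\,h(-\sigma)\,T_1+\Ord(\lambda^3)\:. \]
By~\eqref{hform}, $4h(-\sigma)$ equals $\sigma$ for the spatial and $1+2\sigma$ for the mass normalization. Moreover,
$(T_1u)(y)=2\pi i\int k(y-z)\,\B(z)u(z)\,d^4z$, and applying $\sigma$ replaces $k$ by $p$. Hence~\eqref{DPspace} becomes
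\[ \Delta P(x,x)=-\frac{\pi^2\lambda^2}4\iint p(x-z)\,\B(z)\,\tilde p(z-w)\,\B(w)\,p(w-x)\,d^4z\,d^4w+\Ord(\lambda^3)\:, \]
where $\tilde p=p$ or $\tilde p=k+2p$, respectively. So $J^{(2)}$ is a quadratic form in $\B$. By polarization, it suffices to find two
potentials on which the associated symmetric bilinear form is non-zero.

Choose $z,w\in O$ on a line through $x$, say $x-z=s_1e$ and $z-w=s_2e$ with $e^2=-1$ and $s_1,s_2>0$.
Complete $e$ to an orthonormal basis $e,b_0,b_1,b_2$. Let the two potentials be smooth approximations of
$\gamma^5\slashed b_1\,\delta_z$ and $\gamma^5\slashed b_2\,\delta_w$. The three points are mutually spacelike separated. Therefore $k$ drops
out, the integrand is smooth, and we can pass to the limit. Up to a positive factor which does not depend on the mass, the component of
the bilinear form along $b_0$ tends to
\begin{equation}\label{trace}
\Tr\big(\gamma^5\slashed b_0\;p(x-z)\,\gamma^5\slashed b_1\;p(z-w)\,\gamma^5\slashed b_2\;p(w-x)\big)+\big(z\leftrightarrow w,\ b_1\leftrightarrow b_2\big)\:.
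\end{equation}

The matrix $\iota=i\slashed e$ satisfies $\iota^2=1$ and commutes with $\gamma^5\slashed b_1$ and $\gamma^5\slashed b_2$.
By~\eqref{bessel}, for $s>0$ the matrix $p(\pm se)$ is a positive multiple of $K_1(ms)\pm K_2(ms)\,\iota$. Thus
\[ p(s_1e)\,p(s_2e)\,p(-(s_1+s_2)e)=C_0+C_1\iota \]
with real numbers $C_0$ and $C_1$. Recall that $K_2>K_1>0$. For $\iota=1$ the three factors have the signs $+,+,-$, and for
$\iota=-1$ they have the signs $-,-,+$. So $C_0+C_1<0<C_0-C_1$, and hence $C_1<0$.
In the second term of~\eqref{trace}, both $\iota$ and $\slashed b_1\slashed b_2$ change sign. Since
$\Tr(\gamma^5\slashed b_0\slashed b_1\slashed b_2)=0$, the sum~\eqref{trace} equals
\[ -2i\,C_1\,\Tr\big(\gamma^5\slashed b_0\,\slashed e\,\slashed b_1\slashed b_2\big)\:. \]
The last trace is $\pm4i$. As $C_1<0$ for every mass, all generations contribute with the same sign.
\end{proof}

\section{Conclusions and Outlook}
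For a massive, translation covariant Dirac sea, one cannot have normalized states, Einstein causality and symmetry between past and
future at the same time. The fermionic projector keeps the first and the third property, and it gives up the second for every
non-zero field. At spacelike separation the violation is exponentially small in units of the Compton length.
In the past it decays like a power and contains the full information on the future field.

Our results treat the potential as external. We have not analyzed the coupled field equations, and so we do not claim that
an observer inside the interacting system can use these effects to send signals. Moreover, the classification concerns
seas described by a one-particle operator. Whether Theorem~\ref{thmclass}\,(a) extends to arbitrary vectors of the fermionic Fock space
remains an open problem.

\end{document}
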